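\documentclass[aps,pra]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Entanglement distribution: The limits of heralding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heralded multiplexing of spontaneous parametric downconverters is a leading route to high-rate entanglement distribution, but heralding loss lets multipair emissions go unnoticed. A recent comparison found two heralded systems, zero-added-loss multiplexing (ZALM) and signal-path erasure, to be inferior to unheralded operation for heralding efficiencies up to 90\% when each system has as many memories as spectral islands. This paper optimizes over the heralding measurement. For ZALM's dual-Sagnac source with an arbitrary measurement on its lossy idlers, we bound the Bell-state fidelity and the distribution rate, to all orders of multipair emission and at any propagation loss, and we give a measurement that attains both bounds. With many islands and high fidelity, the optimum rate is four times ZALM's, and the heralding efficiency needed to match unheralded operation is $2/(3-\eta_R)$, where $\eta_R$ is the propagation transmissivity. For 30 islands and memories, 90\% heralding efficiency, 99\% fidelity, and 20\,dB loss, the optimum measurement gives 5.6 times ZALM's rate and 2.7 times the unheralded rate. It cannot be replaced by an interferometer and photon counters. In the high-loss limit we prove that signal-path erasure is optimum among all such transmitters, with a break-even efficiency of 16/19.
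\end{abstract}

\maketitle

\section{Introduction}

Spontaneous parametric downconverters (SPDCs) must be pumped weakly if they are to deliver high-fidelity photon pairs, so high distribution rates call for multiplexing. Switched multiplexing~\cite{Dhara2022} pays for its gain with switch loss. Chen \emph{et al}.'s zero-added-loss multiplexing (ZALM)~\cite{Chen2023} does not. Its quantum transmitter (QTX) makes a wavelength-resolved partial Bell-state measurement (BSM) on the idlers of two Sagnac sources, and tells Alice and Bob's quantum receivers (QRXs) which signal modes to load. Shapiro \emph{et al}.~\cite{Shapiro2025} showed that 41 phase-matched spectral islands make ZALM quasideterministic at 90\% heralding efficiency. Chahine \emph{et al}.~\cite{Chahine2026} moved the path-erasing beam splitter from the idlers to the signals, and observed that any two heralded photons can then be paired.

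Shapiro, Embleton, and Richardson~\cite{SER} compared these two heralded systems with an unheralded Sagnac source. For heralding efficiencies up to 90\%, they reported that ZALM outperforms signal-path erasure, and that unheralded operation outperforms both when the number of memories per pump pulse, $N_M$, equals the number of islands, $N_I$. Later work has demonstrated ZALM~\cite{Tsujimoto2026}, carried its analysis through memory loading~\cite{Shapiro2026}, and suppressed its false heralds with additional sources~\cite{Ghormish2026}. Nonlinear-optical BSMs have also been analyzed~\cite{Fang2025}. These studies treat particular measurements or restricted families of them. They leave open whether Ref.~\cite{SER}'s verdict applies to heralding itself or only to the measurements it examined.

We answer that question within Ref.~\cite{SER}'s model. First, we let the dual-Sagnac QTX make any measurement on its lossy idlers, and we find the resulting limits on fidelity and rate, together with a measurement that reaches them. Second, we consider QTXs that count idler photons behind an adaptive interferometer and route the signals through any passive network. At high propagation loss, we prove that Chahine \emph{et al}.'s source is the best of these. Finally, we obtain the heralding efficiency at which each class breaks even with unheralded operation. Both of Ref.~\cite{SER}'s rankings are reversed at its own operating point when the two Sagnac sources are used to best advantage.

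Section~\ref{configs} defines the two QTX classes and the figures of merit. Section~\ref{performance} presents their performance limits and compares them with earlier systems, and Sec.~\ref{discussion} discusses their scope. The proofs are in Appendices~\ref{AppA} and \ref{AppB}.

\section{Configurations for Heralded Operation \label{configs}}

We adopt the source model of Ref.~\cite{SER}. Two Sagnac sources, each with $N_I$ islands and two polarizations, emit $K=4N_I$ independent two-mode squeezed-vacuum (TMSV) states per pump pulse. Each state has $G-1$ signal-idler pairs on average. Every idler mode passes through a pure-loss channel with transmissivity $0<\eta_T<1$, the heralding efficiency. Every mode sent to Alice or Bob passes through a pure-loss channel with transmissivity $0<\eta_R<1$. The result $y$ of the idler measurement is sent to both QRXs without error. Each QRX has $N_M\le N_I$ dual-rail memories per pump pulse.

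\subsection{Arbitrary-Measurement Configuration}

Here the signal paths are ZALM's: Sagnac 1's $2N_I$ signal modes go to Alice, and Sagnac 2's go to Bob. The partial BSM, however, is replaced by an arbitrary positive operator-valued measurement $\{\hat\Pi_y\}$ on all $K$ attenuated idler modes. Nonlinear optics, atomic ancillas, and noisy detectors are therefore included. So are the inner sources of a swapping cascade~\cite{Ghormish2026}, which act as ancillas for the measurement. On learning $y$, each QRX applies any lossless passive transformation to its $2N_I$ modes, and assigns disjoint pairs of output modes to at most $N_M$ memories.

\subsection{Photon-Counting Configuration}

Here the attenuated idlers enter a lossless $K$-mode interferometer whose $K$ outputs are photon counted. After each count, the interferometer acting on the uncounted modes may be reconfigured. The signals enter an arbitrary passive network, which may depend on $y$ and may have vacuum inputs, and whose outputs feed the memories by way of the lossy links. This class contains ZALM, signal-path erasure, and their switch-multiplexed versions, with or without full photon-number resolution.

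One member will be of special interest. It counts all $K$ idlers directly, and sends the two Sagnacs' signal beams into the two ports of a 50--50 beam splitter whose outputs go to Alice and Bob. One beam is delayed by more than a pulse duration, so that every signal mode mixes with vacuum. The modes with exactly one idler count are paired off, regardless of wavelength, polarization, or time slot, and the QRXs convert each pair's two modes to one memory's horizontal ($H$) and vertical ($V$) rails. We call this arrangement \emph{staggered erasure}. Its state and pairing rule are due to Chahine \emph{et al}.~\cite{Chahine2026}. The delay merely lets them be used with ZALM's two Sagnacs and no QTX switches.

\subsection{Figures of Merit}

Any heralded Bell state can be turned into the singlet by the QRXs, so we take the singlet as the target. Let $p_y$ be the probability of $y$. Given $y$, let $s_{y\ell}$ be the probability that the four modes of the $\ell$th memory pair hold a singlet, and let $t_{y\ell}$ be the probability that they hold one of the other three Bell states. With
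\begin{equation}
\cS\equiv\sum_y p_y\sum_\ell s_{y\ell},\qquad \cT\equiv\sum_y p_y\sum_\ell t_{y\ell},
\end{equation}
the entanglement distribution rate and the Bell-state fidelity are
\begin{equation}
\cR_E=\cR_P\,\cS,\qquad \cF=\cS/(\cS+\cT),
\end{equation}
where $\cR_P$ is the pump's repetition rate. Sums over a continuous $y$ are understood as integrals. For the systems of Ref.~\cite{SER} these definitions reduce to the ones used there. That paper also requires the Bell-state fraction $\mathcal{B}$, i.e., the probability of a Bell state given that both memories receive light, to be at least 0.999. Our upper bounds hold without this constraint, and our numerical examples satisfy it.

\section{Performance Analyses and Comparisons \label{performance}}

\subsection{Idler Loss as Signal Amplification \label{amp}}

Loss on one arm of a TMSV is known to be equivalent to amplification of the other arm; see, e.g., Ref.~\cite{Fiurasek2025}. Define
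\begin{equation}
m\equiv\eta_T(G-1),\qquad g\equiv G/(m+1),\qquad \nu\equiv g-1 .
\end{equation}
After idler loss, a signal-idler mode pair is in a zero-mean Gaussian state with average photon numbers $G-1$ and $m$, and phase-sensitive cross correlation $\sqrt{Gm}$. Because $g(m+1)-1=G-1$ and $gm(m+1)=Gm$, the same state results from a lossless TMSV with average photon number $m$ whose signal traverses a quantum-limited amplifier of gain $g$.

The idler measurement commutes with those amplifiers. It therefore prepares states $\hat\sigma_y$ at their inputs that obey
\begin{equation}
p_y\hat\sigma_y=\hat\rho_m^{1/2}\,\hat\Pi_y^T\,\hat\rho_m^{1/2},\qquad \sum_y p_y\hat\sigma_y=\hat\rho_m ,
\label{steer}
\end{equation}
where $\hat\rho_m$ is the $K$-mode thermal state with $m$ photons per mode, and the transpose is taken in the number basis~\cite{HJW1993}. Thus $m$ limits how many photons can be heralded, while $g$ sets a noise level that no idler measurement can remove. Our results are most simply written in terms of
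\begin{equation}
w\equiv(1-\eta_R)\frac{\nu}{g}=(1-\eta_R)(1-\eta_T)\frac{G-1}{G},\qquad g'\equiv 1+\eta_R\nu,\qquad c\equiv\frac{\eta_R^2g^2}{g'^8}.
\end{equation}

\subsection{Arbitrary-Measurement Operation}

Let $n_A$ and $n_B$ be the photon numbers of the two Sagnacs' attenuated idler beams. They are independent, with the common distribution
\begin{equation}
\Pr(n)=\binom{n+2N_I-1}{n}\frac{m^n}{(m+1)^{n+2N_I}},
\end{equation}
and we define
\begin{equation}
\bar k\equiv\mathbb{E}[\min(n_A,n_B,N_M)]=\sum_{k=1}^{N_M}[\Pr(n\ge k)]^2\le 2N_Im .
\label{kbar}
\end{equation}
Our main result, proved in Appendix~\ref{AppA}, is the following. \emph{For all $G$, $\eta_T$, $\eta_R$, $N_I$, and $N_M$, every arbitrary-measurement system with $\cF>3/4$ satisfies}
\begin{equation}
\cF\le\cF_{\rm opt}\equiv\frac{1+w+w^2}{(1+2w)^2}
\label{Fopt}
\end{equation}
\emph{and}
\begin{equation}
\cR_E\le\frac{\cF}{4\cF-3}\,\cR_P\,\bar k\,c\,(1-8w-8w^2).
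\label{Rbound}
\end{equation}
\emph{For $N_M<N_I$, a single measurement attains both bounds. It has $\cF=\cF_{\rm opt}$ and}
\begin{equation}
\cR_E=\cR_P\,\bar k\,c\,(1+w+w^2),\qquad \mathcal{B}=\frac{c\,(1+2w)^2}{[1-(1-\eta_R)/g'^3]^2}.
\label{Ropt}
\end{equation}
For $N_M=N_I$, it achieves Eq.~(\ref{Ropt}) with the last term of the sum in (\ref{kbar}) omitted. That term is negligible in all our examples.

The pump strength can also be optimized. Given a target fidelity $\cF_0$, let $G_0$ solve $\cF_{\rm opt}=\cF_0$, and let a subscript 0 denote evaluation at $G_0$. Assume that
\begin{equation}
m_0\le1/2,\qquad \nu_0\le1/20,
\label{mild}
\end{equation}
which holds for any $\eta_T<1$ once $\cF_0$ is close enough to 1. Then, for every $G$ and every measurement with $\cF\ge\cF_0$,
\begin{equation}
\cR_E\le 2N_I\cR_P\,m_0c_0(1+w_0+w_0^2).
\label{capacity}
\end{equation}
The optimum measurement attains this rate per island as $N_M=N_I\to\infty$. For any finite $N_I$ and $N_M$, we also have
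\begin{equation}
\cR_E\le\frac{\cF_0}{4\cF_0-3}\,\cR_P\,\bar k_0\,\eta_R^2g_0^2 ,
\label{finite}
\end{equation}
which exceeds Eq.~(\ref{Ropt})'s rate at $G_0$ by less than 3\% when $\cF_0=0.99$ and $\eta_R=0.01$.

The optimum measurement is a joint one across all islands, but a simpler procedure comes close. Count the idler photons of each Sagnac's islands nondestructively, without learning their polarizations. Then pair single-photon islands of Sagnac 1 with single-photon islands of Sagnac 2, and make a BSM, with success probability $p$, on each pair. This is the adaptive BSM that Azuma \emph{et al}.~\cite{Azuma2015} introduced for key distribution. Each success leaves an exact Bell state at the amplifiers' inputs, so $\cF=\cF_{\rm opt}$. An island holds one photon with probability $2m/(m+1)^3$, so the rate per island, as $N_M=N_I\to\infty$ with $m\le1/2$, is $p/(m+1)^3$ times the optimum. Losses that follow the nondestructive count reduce $p$ but not $\cF$.

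\subsection{Photon-Counting Operation}

For this class we take the high-loss limit. The QTX and QRX designs are held fixed as $\eta_R\to0$, rates are kept to order $\eta_R^2$, and $w=\nu/g$. Let $q\equiv m/(m+1)^2$ be the probability that an idler mode yields exactly one count. Appendix~\ref{AppB} proves the following. \emph{In the high-loss limit, every photon-counting system with $\cF>2/3$ satisfies}
\begin{equation}
\cF\le\cF_{\rm er}\equiv\frac{(1+w)^2}{(1+w)^2+2w(2+w)}
\label{Fer}
\end{equation}
\emph{and}
\begin{equation}
\cR_E\le\frac{\cF}{3\cF-2}\,\cR_P\,\frac{Kq}{4}\,\eta_R^2g^2(1-6w-3w^2).
\label{Rcount}
\end{equation}

Staggered erasure's per-herald Bell-state probabilities are those that Ref.~\cite{SER} derived for signal-path erasure. In our notation, and for any $\eta_R$, they give $\cF=\cF_{\rm er}$ and
\begin{equation}
\cR_E=\cR_P\,\mathbb{E}[\min(\lfloor z/2\rfloor,N_M)]\,\frac{\eta_R^2g^2(1+w)^2}{2g'^6},
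\label{Rer}
\end{equation}
where $z$ is binomial with $K$ trials and success probability $q$. Now
\begin{equation}
\mathbb{E}\lfloor z/2\rfloor=\frac{Kq}{2}-\frac{1-(1-2q)^K}{4},
\end{equation}
and $\cF_{\rm er}/(3\cF_{\rm er}-2)=(1+w)^2/(1-6w-3w^2)$. Hence, given enough memories, staggered erasure meets both bounds to within one unpaired count per pump pulse. It remains optimum per island, as $N_M=N_I\to\infty$, when $G$ is varied at a target fidelity $\cF_0$. For this we again assume (\ref{mild}), with $G_0$ now solving $\cF_{\rm er}=\cF_0$.

Staggered erasure occupies twice as many modes on each link as ZALM does. Appendix~\ref{AppB} also treats signal networks that have no vacuum inputs, and shows that ZALM is then the optimum photon-counting system in the limit of high loss, high fidelity, and many islands.

\subsection{Performance Comparisons}

We now set $N_M=N_I$, the case in which Ref.~\cite{SER} found unheralded operation to be best. With $\mu\equiv G-1$, that paper's unheralded source has
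\begin{equation}
\cS=\frac{N_I\eta_R^2\mu\,[2+3\mu-\eta_R(2-\eta_R)\mu]}{[1+\eta_R(2-\eta_R)\mu]^4},\qquad
\cT=\frac{3N_I\eta_R^2(1-\eta_R)^2\mu^2}{[1+\eta_R(2-\eta_R)\mu]^4}.
\label{unheralded}
\end{equation}
Its ZALM results read, in our notation,
\begin{equation}
\cS=\mathbb{E}[\min(z_H,z_V)]\,\frac{c\,(1+2w+2w^2)}{2},\qquad \cT=\mathbb{E}[\min(z_H,z_V)]\,3cw(1+w),
\label{ZALM}
\end{equation}
where $z_H$ and $z_V$ are independent and binomial, with $N_I$ trials and success probability $q_Z\equiv2m/(m+1)^3$.

Let $\epsilon\equiv1-\cF$ and $\kappa\equiv\eta_T/(1-\eta_T)$. To first order in $\mu$, unheralded operation has $\epsilon=3(1-\eta_R)^2\mu/2$, while ZALM, staggered erasure, and the optimum measurement have $\epsilon=6w$, $4w$, and $3w$. Their $\cS/N_I\eta_R^2$ values for $N_I\to\infty$ are $2\mu$, $m$, $m$, and $2m$, respectively. Eliminating $\mu$ gives
\begin{equation}
\lim_{\epsilon\to0}\,\lim_{N_I\to\infty}\frac{\cR_E}{N_I\eta_R^2\cR_P\,\epsilon}=
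\begin{cases}
4/[3(1-\eta_R)^2], & \text{unheralded},\\
\kappa/[6(1-\eta_R)], & \text{ZALM},\\
\kappa/[4(1-\eta_R)], & \text{staggered erasure},\\
2\kappa/[3(1-\eta_R)], & \text{optimum measurement}.
\end{cases}
\label{slopes}
\end{equation}
The optimum measurement's fourfold advantage over ZALM has two equal parts. It has no false heralds, and it tolerates twice the pump brightness at a given fidelity. The break-even heralding efficiencies that follow from Eq.~(\ref{slopes}) are
\begin{equation}
\eta_T^{\rm ZALM}=\frac{8}{9-\eta_R},\qquad \eta_T^{\rm er}=\frac{16}{19-3\eta_R},\qquad \eta_T^{\rm opt}=\frac{2}{3-\eta_R}.
\label{thresholds}
\end{equation}
Because (\ref{capacity}) holds for every $N_I$, the last of these is a true threshold. For $\eta_T<\eta_T^{\rm opt}$ and sufficiently high fidelity, no measurement on ZALM's idlers can match unheralded operation with any number of islands. For $\eta_T>\eta_T^{\rm opt}$, the optimum measurement surpasses it once there are enough islands.

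\begin{table}[hbt]
\centering
\begin{tabular}{|c||c|c|c|c|}\hline
 & Unheralded & ZALM & Staggered erasure & Optimum measurement\\ \hline
$G-1$ & 0.00694 & 0.0173 & 0.0263 & 0.0352\\ \hline
$\cR_E$ for $N_I=10$ & 1.40 & 0.348 & 1.22 & 2.37\\
$\cR_E$ for $N_I=30$ & 4.21 & 2.06 & 5.58 & 11.5\\
$\cR_E$ for $N_I=100$ & 14.0 & 10.3 & 21.5 & 49.6\\
$\cR_E/N_I$ for $N_I\to\infty$ & 0.140 & 0.150 & 0.228 & 0.640\\ \hline
Break-even $\eta_T$ for $N_I\to\infty$ & -- & 0.894 & 0.846 & 0.669\\ \hline
\end{tabular}
\caption{Distribution rates, in units of $10^4\,{\rm s}^{-1}$, evaluated from Eqs.~(\ref{Ropt}), (\ref{Rer}), (\ref{unheralded}), and (\ref{ZALM}) for $N_M=N_I$, $\cF=0.99$, $\eta_T=0.9$, $\eta_R=0.01$, and $\cR_P=10^9\,{\rm s}^{-1}$. The last row varies $\eta_T$ and $G$ at fixed $\cF$.}
\label{rates}
\end{table}

Table~\ref{rates} makes the comparison at Ref.~\cite{SER}'s operating point, where the optimum measurement has $\mathcal{B}\approx0.9998$. At $N_I=30$, where ZALM gives about half the unheralded rate, the optimum measurement gives 2.7 times that rate and 5.6 times ZALM's. It is already ahead of unheralded operation at $N_I=5$, and staggered erasure is ahead for $N_I\ge14$. Even ZALM eventually overtakes unheralded operation, although only at impractical island numbers. Indeed,
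\begin{equation}
\mathbb{E}[\min(z_H,z_V)]=N_Iq_Z-\tfrac12\mathbb{E}|z_H-z_V|\ge N_Iq_Z-\sqrt{N_Iq_Z(1-q_Z)/2}
\end{equation}
shows that it leads for $N_I\ge4000$.

The gains persist under other conditions. At $\eta_T=0.75$ the optimum rate per island is still 1.49 times the unheralded rate. At $\eta_T=0.9$, the nondestructive-count procedure with a $p=1/2$ linear-optical BSM gives 1.9 times ZALM's limiting rate per island. With a single memory, the optimum measurement reaches Ref.~\cite{SER}'s quasideterministic threshold, $\cS=1/4$ when $\eta_R$ is set to 1 at the same $G$, with 12 islands instead of ZALM's 41.

\section{Conclusions and Discussion \label{discussion}}

For the dual-Sagnac source, at high loss and high fidelity, the choice between heralded and unheralded operation is governed by three numbers. ZALM needs a heralding efficiency above $8/9$. The best photon-counting transmitter needs $16/19$. An unrestricted idler measurement needs $2/3$, and below that value no replacement for ZALM's partial BSM will suffice. Thus unheralded operation's advantage at 90\% efficiency comes from the measurement and from the number of islands, and is not inherent in heralding.

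These figures follow Ref.~\cite{SER} in giving the heralded systems two Sagnac sources and the unheralded system one. If the unheralded system is also given two, along with twice the memories, its rate doubles. The last two thresholds in Eq.~(\ref{thresholds}) then become $32/(35-3\eta_R)$ and $4/(5-\eta_R)$.

Implementation costs also differ. Staggered erasure needs QRXs that can direct either polarization and either time slot to either memory rail, with stable phases. The optimum measurement is a benchmark rather than a device design. Its simpler approximation needs nondestructive photon counting, for which cavity reflection~\cite{Duan2004} is a candidate, and the loss preceding that count must be charged to $\eta_T$.

Several cases remain open. We have not bounded systems that combine an arbitrary idler measurement with vacuum inputs to the signal network, nor counting systems with ancilla modes in the idler interferometer, and our photon-counting bounds are proved only in the high-loss limit. Unequal island gains, QTXs that measure part of the signal light, feedback from the QRXs, and entanglement distillation all lie outside the model treated here.

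\appendix

\section{Derivations for Arbitrary-Measurement Operation \label{AppA}}

We first obtain the upper bounds. By Sec.~\ref{amp}, each mode of $\hat\sigma_y$ undergoes gain $g$ followed by loss $\eta_R$. This channel, $\Lambda$, is phase-insensitive Gaussian, with transmissivity $\eta_Rg$ and output photon number $\eta_R\nu$ for vacuum input. It therefore equals loss with transmissivity $\tau\equiv\eta_Rg/g'$ followed by quantum-limited gain $g'$~\cite{Garcia2012}. With $x\equiv1-\tau=(1-\eta_R)/g'$, we have $w=(g'-1)x/\tau$ and $\sqrt c=\tau/g'^3$. Every mode sees the same $\Lambda$, so $\Lambda$ commutes with the QRXs' passive transformations, and we may apply it last.

Consider one memory's modes $\hat a_H,\hat a_V$, with total photon number $\hat N$, one-photon states $|P\rangle$ for $P=H,V$, and vacuum state $|0\rangle$. An amplifier can leave one photon in these modes only by adding none to a single photon, or by adding one to the vacuum. Its adjoint thus acts as
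\begin{equation}
|P\rangle\langle Q|\mapsto g'^{-3}\big[\,|P\rangle\langle Q|+(g'-1)\delta_{PQ}|0\rangle\langle0|\,\big].
\end{equation}
The adjoint of the loss maps $|P\rangle\langle Q|$ to $\tau\hat a_P^\dagger x^{\hat N}\hat a_Q$, and $|0\rangle\langle0|$ to $x^{\hat N}$. Composing the two gives
\begin{equation}
\Lambda^\dagger(|P\rangle\langle Q|)=\sqrt c\;x^{\hat N-1}\big(\hat a_P^\dagger\hat a_Q+w\,\delta_{PQ}\big).
\end{equation}
For two qubits with Pauli vectors ${\boldsymbol\sigma}_A$ and ${\boldsymbol\sigma}_B$, the singlet projector is $(1-{\boldsymbol\sigma}_A\cdot{\boldsymbol\sigma}_B)/4$. Hence a memory pair's Bell-state probability $s+t$ and singlet probability $s$ are the expectations in $\hat\sigma_y$ of
\begin{align}
\hat B&=c\,x^{\hat N_A+\hat N_B-2}(\hat N_A+2w)(\hat N_B+2w),\label{Bop}\\
\hat S&=\hat B/4-c\,x^{\hat N_A+\hat N_B-2}\,\hat{\bf J}_A\cdot\hat{\bf J}_B .\label{Sop}
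\end{align}
Here $\hat{\bf J}_A=\sum_{P,Q}\hat a_P^\dagger{\boldsymbol\sigma}_{PQ}\hat a_Q/2$ is the Schwinger spin of Alice's two modes, and $\hat{\bf J}_B$ is Bob's. Such spins are a standard tool for multipair SPDC states~\cite{Simon2003}.

Both operators conserve $\hat N_A$ and $\hat N_B$. In the sector where these numbers are $i$ and $j$, in either order, with $i\le j$, the spins are $i/2$ and $j/2$. The largest eigenvalue of $-\hat{\bf J}_A\cdot\hat{\bf J}_B$ is then $i(j+2)/4$, attained at total spin $(j-i)/2$. Unless $i=j=1$, we have either $i=0$ or $j\ge2$, so $i(j+2)\le2ij$, and hence $\hat S\le3\hat B/4$. For $i=j=1$, we have $\hat B=c(1+2w)^2$ and $\hat S\le c(1+w+w^2)$, with equality for the singlet. It follows that, for every $\beta\ge3$,
\begin{equation}
\hat S-\beta(\hat B-\hat S)\le c\,[1+w+w^2-3\beta w(1+w)]_+\,\hat P_{11},
\end{equation}
where $[u]_+\equiv\max(u,0)$, and $\hat P_{11}$ projects onto the $i=j=1$ sector.

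For a given $y$, different memories use orthogonal modes. Their projectors $\hat P_{11}$ therefore commute, and they sum to at most $\min(\hat n_A,\hat n_B,N_M)$, where $\hat n_A$ and $\hat n_B$ count the photons in all of Alice's and all of Bob's modes. This last operator does not depend on $y$, and its average in $\hat\rho_m$ is $\bar k$. Equation~(\ref{steer}) now gives
\begin{equation}
\cS-\beta\cT\le\bar k\,c\,[1+w+w^2-3\beta w(1+w)]_+,\qquad \beta\ge3.
\label{masterA}
\end{equation}
If $\cF>3/4$, then $\cS-3\cT=\cS(4\cF-3)/\cF$ is positive, and setting $\beta=3$ yields (\ref{Rbound}). The bracket must then be positive at $\beta=3$, so its zero, $\beta^*=(1+w+w^2)/[3w(1+w)]$, exceeds 3. Setting $\beta=\beta^*$ gives $\cS\le\beta^*\cT$, which is (\ref{Fopt}).

We next construct the optimum measurement. Let $\mathcal{H}_{n_An_B}$ be the space, of dimension $D_{n_An_B}$, with $n_A$ photons in Alice's modes and $n_B$ in Bob's. Put $k=\min(n_A,n_B,N_M,N_I-1)$. Let $|\Psi_{n_An_B}\rangle\in\mathcal{H}_{n_An_B}$ have singlets in the first $k$ memory pairs, with each side's remaining photons in that side's last mode. No such memory uses that mode, because $k<N_I$. The space $\mathcal{H}_{n_An_B}$ carries an irreducible representation of ${\rm U}(2N_I)\times{\rm U}(2N_I)$, the group of local passive transformations $\hat U=\hat U_A\otimes\hat U_B$. By Schur's lemma, the operators defined by
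\begin{equation}
\hat\Pi^T_{n_A,n_B,U}=D_{n_An_B}\,\hat U|\Psi_{n_An_B}\rangle\langle\Psi_{n_An_B}|\hat U^\dagger
\end{equation}
integrate, under normalized Haar measure, to the projector onto $\mathcal{H}_{n_An_B}$. They thus form a measurement with outcome $y=(n_A,n_B,U)$.

Because $\hat\rho_m$ is proportional to the identity on $\mathcal{H}_{n_An_B}$, Eq.~(\ref{steer}) shows that this outcome prepares $\hat U|\Psi_{n_An_B}\rangle$. The QRXs undo $\hat U$ and use the first $k$ memories. By Eqs.~(\ref{Bop}) and (\ref{Sop}), each memory pair has $s=c(1+w+w^2)$ and $s+t=c(1+2w)^2$. A memory with one input photon receives no light with probability $x/g'^2=(1-\eta_R)/g'^3$, independently of the other side. These facts prove Eq.~(\ref{Ropt}) and the remark that follows it.

It remains to optimize $G$. Since $\cF_{\rm opt}$ decreases with $G$, the constraint $\cF\ge\cF_0$ forces $G\le G_0$. Also, $\cF/(4\cF-3)$ decreases with $\cF$. Inequality~(\ref{finite}) then follows from (\ref{Rbound}), because $c\le\eta_R^2g^2$, and $\bar k$ and $g$ increase with $G$.

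For (\ref{capacity}), we use $\bar k\le2N_Im$ and show that $mc(1-8w-8w^2)$ increases on $1<G\le G_0$. The derivative of $\ln m$ with respect to $\ln(G-1)$ is 1, and those of $\ln\nu$ and $\ln w$ lie in $[0,1]$. Under (\ref{mild}) we have $w\le(1-\eta_R)/20$, so the logarithmic derivative of the product is at least
\begin{equation}
1-8\eta_R\nu-\frac{8w(1+2w)}{1-8w-8w^2}\ge1-0.4\,\eta_R-0.76\,(1-\eta_R)>0 .
\end{equation}
Evaluating the bound at $G_0$ gives (\ref{capacity}). Finally, the law of large numbers gives $\mathbb{E}[\min(n_A,n_B,N_I-1)]/N_I\to\min(2m_0,1)=2m_0$, so (\ref{capacity}) is attained in the limit.

\section{Derivations for Photon-Counting Operation \label{AppB}}

We begin with the heralded state. When a passive transformation is applied to the idlers of identical TMSV states, the result is again a product of those states, in a rotated basis of signal modes. Counting one idler gives a Bose--Einstein result with mean $m$, leaves its partner in the corresponding number state, and does not affect the other pairs. By induction over the counts, $\hat\sigma_y$ is a number state $|n_1,\ldots,n_K\rangle$ of some orthonormal, $y$-dependent modes $\{\hat d_j\}$. The average number of indices with $n_j=1$ is $Kq$, however the interferometer is adapted.

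Identical amplifiers commute with the change of basis. After amplification the $\hat d_j$ modes are therefore independent and diagonal in photon number, with
\begin{equation}
\bar n_j\equiv\langle\hat d_j^\dagger\hat d_j\rangle=g(n_j+w),\qquad
f_j\equiv\langle\hat d_j^{\dagger2}\hat d_j^2\rangle=g^2[n_j(n_j-1)+4wn_j+2w^2],
\label{moments}
\end{equation}
where $w=\nu/g$ throughout this appendix.

Apart from propagation loss and vacuum-state terms, the two-component mode operators of the $\ell$th memory pair are $\hat{\bf a}_\ell=\sum_j{\bf u}_{\ell j}\hat d_j$ at Alice and $\hat{\bf b}_\ell=\sum_j{\bf v}_{\ell j}\hat d_j$ at Bob. The network is passive, so the vectors ${\bf u}_{\ell j},{\bf v}_{\ell j}\in\mathbb{C}^2$ obey
\begin{equation}
\sum_\ell\big(|{\bf u}_{\ell j}|^2+|{\bf v}_{\ell j}|^2\big)\le1,\quad\text{for every $j$}.
\label{passive}
\end{equation}

Fix $\ell$ and drop that index. The memory pair's unnormalized density matrix, on the space with one photon at each side, has elements $\eta_R^2\langle\hat a_{P'}^\dagger\hat b_{Q'}^\dagger(1-\eta_R)^{\hat N_A+\hat N_B}\hat a_P\hat b_Q\rangle$. After division by $\eta_R^2$, every Bell-state probability converges monotonically, as $\eta_R\to0$, to the corresponding diagonal element of $\rho\equiv[\langle\hat a_{P'}^\dagger\hat b_{Q'}^\dagger\hat a_P\hat b_Q\rangle]$. In what follows $s$, $t$, $\cS$, and $\cT$ denote these normalized limits. Independence and number diagonality give
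\begin{equation}
\rho=\sum_{i<j}\bar n_i\bar n_j\,{\boldsymbol\chi}_{ij}{\boldsymbol\chi}_{ij}^\dagger+\sum_jf_j\,({\bf u}_j\otimes{\bf v}_j)({\bf u}_j\otimes{\bf v}_j)^\dagger,\qquad
{\boldsymbol\chi}_{ij}\equiv{\bf u}_i\otimes{\bf v}_j+{\bf u}_j\otimes{\bf v}_i .
\label{rho}
\end{equation}

The swap operator is $-1$ on the singlet and $+1$ on the other Bell states, so its trace against $\rho$ is $t-s$. With $\zeta_j\equiv{\bf u}_j^\dagger{\bf v}_j$, we find
\begin{align}
t-s&=\sum_{i\ne j}\bar n_i\bar n_j\big(|{\bf u}_i^\dagger{\bf v}_j|^2+\zeta_i\zeta_j^*\big)+\sum_jf_j|\zeta_j|^2\nonumber\\
&\ge\Big|\sum_j\bar n_j\zeta_j\Big|^2-\sum_j(\bar n_j^2-f_j)|\zeta_j|^2\;\ge\;-\sum_j(\bar n_j^2-f_j)|\zeta_j|^2 .
\label{swap}
\end{align}
Keeping only the second sum in Eq.~(\ref{rho}) gives
\begin{equation}
t\ge\sum_jf_j\,\frac{|{\bf u}_j|^2|{\bf v}_j|^2+|\zeta_j|^2}{2}\ge\sum_jf_j|\zeta_j|^2 .
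\end{equation}
Combining these inequalities, we get
\begin{equation}
s-\beta t\le\sum_j(\bar n_j^2-\beta f_j)|\zeta_j|^2,\qquad \beta\ge1 .
\end{equation}

For $\beta\ge2$, Eq.~(\ref{moments}) shows that $\bar n_j^2-\beta f_j\le0$ unless $n_j=1$, because $n^2\le2n(n-1)$ for $n=0$ and $n\ge2$. Moreover, $|\zeta_{\ell j}|^2\le(|{\bf u}_{\ell j}|^2+|{\bf v}_{\ell j}|^2)^2/4$, so (\ref{passive}) implies $\sum_\ell|\zeta_{\ell j}|^2\le1/4$. Summing over memories and averaging over $y$ yields
\begin{equation}
\cS-\beta\cT\le\frac{Kq}{4}\,g^2\,[(1+w)^2-2\beta w(2+w)]_+,\qquad\beta\ge2 .
\end{equation}
As with (\ref{masterA}), setting $\beta=2$ gives (\ref{Rcount}), and setting $\beta$ equal to the bracket's zero gives (\ref{Fer}).

To optimize $G$, note that $\cF\ge\cF_0$ again forces $G\le G_0$, and that $g^2(1-6w-3w^2)=1-4\nu-8\nu^2$. Under (\ref{mild}), the logarithmic derivative of $q(1-4\nu-8\nu^2)$ with respect to $G-1$ is at least
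\begin{equation}
\frac{1-m}{1+m}-\frac{4\nu+16\nu^2}{1-4\nu-8\nu^2}\ge\frac13-\frac{0.24}{0.78}>0 .
\end{equation}
The rate bound is therefore largest at $G_0$. Staggered erasure attains it per island as $N_M=N_I\to\infty$, because $\lfloor z/2\rfloor/N_I\to2q<1$.

Finally, suppose that the signal network has no vacuum inputs. The four modes of a memory pair are then orthonormal combinations of the $\hat d_j$, so each is independently amplified, and
\begin{equation}
\rho=g^2\big[\tilde\rho+w(C_A\otimes I+I\otimes C_B)+w^2I\otimes I\big].
\end{equation}
Here $\tilde\rho$ is $\rho$ before amplification, $C_A$ and $C_B$ are the two sides' $2\times2$ first-order correlation matrices before amplification, and $I$ is the identity. Let $\tilde s$ and $\tilde t$ be $\tilde\rho$'s singlet and nonsinglet weights, and let $\tilde n={\rm Tr}\,C_A+{\rm Tr}\,C_B$. Then
\begin{equation}
s=g^2(\tilde s+w\tilde n/2+w^2),\qquad t=g^2(\tilde t+3w\tilde n/2+3w^2).
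\end{equation}
Inequality (\ref{swap}) at unit gain gives $\tilde s-\tilde t\le\sum_jn_j|\zeta_j|^2\le\tilde n/4$. Hence $s-t\le g^2\tilde n/4$ and $t\ge3g^2w\tilde n/2$. The sum of $\tilde n$ over memories has average at most $Km$, so
\begin{equation}
\cT\ge6w(\cS-\cT),\qquad \cS-\cT\le g^2Km/4 .
\end{equation}
As $\epsilon\to0$, the first inequality gives $w\le[1+o(1)]\,\epsilon/6$. The second then gives $\cS\le[1+o(1)]\,N_I\kappa\epsilon/6$, which is the high-loss limit of ZALM's entry in Eq.~(\ref{slopes}).

\end{document}
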